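\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{Formality of mapping spaces: a short proof of F\'elix's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\'elix proved that, for finite nilpotent complexes $X$ and $Y$ with $X$
rationally nontrivial and $Y$ sufficiently connected, $\Map(X,Y)$ is
rationally formal exactly when $Y$ is rationally a product of odd spheres.
We give a short proof. One elementary construction with derivations, used
twice, replaces both the main computation of the original proof and its
appeal to Yamaguchi's theorem on elliptic spaces.
\end{abstract}

\section{Introduction}

Throughout, $X$ and $Y$ are connected nilpotent spaces, rationally equivalent
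to finite CW complexes. Spaces are considered up to rational equivalence and
coefficients are rational. As in \cite{Fe}, we assume
\[
\mathrm{(H)}\quad\left\{
\begin{array}{ll}
(i)&\text{neither $X$ nor $Y$ is rationally contractible;}\\
(ii)&\text{$Y$ is $n$-connected, where $n\geq1$ is the top degree of $H^*(X)$.}
\end{array}\right.
\]

A space is formal when its cohomology algebra, with zero differential, is a
model for it. Spheres, Eilenberg--MacLane spaces and compact K\"ahler
manifolds \cite{DGMS} have this property. So does $\Map(X,Y)$ when $Y$ is a
product of Eilenberg--MacLane spaces, by a computation of Thom \cite{Th}.

Several converses to Thom's result are known. For finitely generated $H^*(Y)$,
Dupont and Vigu\'e-Poirrier \cite{DV} settled the case $X=S^1$, and
Vigu\'e-Poirrier \cite{Vi} the case where $X$ has a nonzero spherical homology
class of odd degree. Yamaguchi \cite{Ya} treated elliptic targets, those whose
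total rational homotopy is also finite dimensional. F\'elix \cite{Fe} then
obtained the following statement, which is the subject of this note.

\begin{theorem}[F\'elix]
Assume {\rm (H)}. The space $\Map(X,Y)$ is formal if and only if $Y$ is
rationally equivalent to a finite product of odd dimensional spheres.
\end{theorem}

We deduce it from a description of the generators of the cohomology. Let
$\mathrm{ev}:X\times\Map(X,Y)\to Y$ be the evaluation map.

\begin{theorem}
Assume {\rm (H)}. If $\Map(X,Y)$ is formal, its cohomology algebra is generated
by the slant products $\mathrm{ev}^*(y)/h$, with $y\in H^*(Y)$ and
$h\in H_*(X)$.
\end{theorem}

The proof in \cite{Fe} has three parts. A computation with partial
derivatives, following \cite{DV}, bounds the degrees of the spherical classes
of $\Map(X,Y)$. The mapping theorem for Lusternik--Schnirelmann category then
shows that $Y$ is elliptic. Finally the main theorem of \cite{Ya} is invoked.

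We keep F\'elix's second part, in algebraic form, and replace the other two by
Lemma~2 below, which transfers derivations from the model of $Y$ to that of
$\Map(X,Y)$. Applied to the Euler derivation, it produces without computation
the cocycles found in \cite{DV,Fe}, and this gives Theorem~2. Applied to the
partial derivative with respect to a last generator, it settles the elliptic
case. No result of \cite{DV,Fe,Vi,Ya} is assumed.

\section{Rational homotopy}

Our reference for Sullivan algebras is \cite{FHT}. We write cdga for
commutative differential graded algebra. The linear part of an element of
$\Lambda Z$ is its component in $Z$, and the elements of $\Lambda^{\geq2}Z$ are
called decomposable. We use three standard tools.

\subsection*{The mapping theorem}

The category of a minimal Sullivan algebra is at least the cup length of its
cohomology and at most the top degree of that cohomology. The mapping theorem
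of F\'elix and Halperin says that
$\operatorname{cat}\Lambda U\leq\operatorname{cat}\Lambda Z$ for every
surjection $\Lambda Z\to\Lambda U$ of minimal Sullivan algebras. See
\cite{FH}, and \cite[Chapter~9]{FHT2} or \cite[\S9]{FH2} for the version
allowing generators of degree one. We need the following case.

\begin{quote}
(M) \emph{Let $(\Lambda Z,D)\to(\Lambda U,0)$ be a morphism of Sullivan
algebras such that each element of $U$ is the image of some $z\in Z$ with $Dz$
decomposable. If $H(\Lambda Z,D)$ is finite dimensional, so is $U$.}
\end{quote}

Indeed, a minimal model of $(\Lambda Z,D)$ identifies its generating space with
the cohomology of $Z$ for the linear part of $D$. It therefore maps onto
$\Lambda U$, and so $\Lambda U$ has finite cup length.

\subsection*{The Haefliger model}

Let $r$ be the least positive degree in which $H^*(X)$ is nonzero. Divide the
minimal model of $X$ by the acyclic ideal spanned by all elements of degree
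$>n$ and a complement of the cocycles in degree $n$. The result is a finite
dimensional model
\[
A=\Q\oplus A^r\oplus\dots\oplus A^n .
\]
Choose a homogeneous basis $(a_i)$ of $A$ in which $a_0=1$ and $a_1$ is a
cocycle of degree $r$. Let $(b_i)$ be the dual basis of $B=\Hom(A,\Q)$, with
$|b_i|=-|a_i|$, and put $\partial b=-(-1)^{|b|}\,b\circ d$.

Let $(\Lambda V,d)$ be the minimal model of $Y$. Since $V=V^{>n}$, the space
\[
W=B\otimes V=\Hom(A,V),\qquad (b\otimes v)(a)=b(a)v,
\]
is positively graded. Define an algebra map
$\varphi:\Lambda V\to A\otimes\Lambda W$ by
$\varphi(v)=\sum a_i\otimes(b_i\otimes v)$. Haefliger's theorem \cite{Ha} (see
also \cite{BS}) states that exactly one differential $D$ on $\Lambda W$ makes
$\varphi$ a cdga morphism, that $\M=(\Lambda W,D)$ is a Sullivan model of
$\Map(X,Y)$, and that $\varphi$ represents $\mathrm{ev}$.

Write $\varphi(x)=\sum a_i\otimes\varphi_i(x)$. Comparing coefficients of $a_i$
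in $\varphi(dv)=d\varphi(v)$ gives
\begin{equation}\label{D}
D(b_i\otimes v)=\partial b_i\otimes v+(-1)^{|a_i|}\varphi_i(dv),
\end{equation}
and the last term is decomposable. We identify $v$ with $b_0\otimes v$, which
makes $\Lambda V$ a sub-cdga of $\M$. For degree reasons $b_1$ vanishes on
$A^+\cdot A^+$ and on $dA$. Hence $s=\varphi_1:\Lambda V\to\M$ is a derivation,
with $sv=b_1\otimes v$ and
\begin{equation}\label{s}
D(sv)=(-1)^r s(dv)\in\Lambda^+V\cdot s(V^{<|v|}).
\end{equation}

The model has the following well known universal property.

\begin{lemma}
Let $C$ be a $\mathbb Z$-graded cdga and $g:\Lambda V\to A\otimes C$ a cdga
morphism. The algebra map $\hat g:\M\to C$ defined by
$g(v)=\sum a_i\otimes\hat g(b_i\otimes v)$ commutes with the differentials.
\end{lemma}

\begin{proof}
We have $g=(1\otimes\hat g)\varphi$, and both $g$ and $\varphi$ are chain maps.
Thus
\[
0=g(dv)-dg(v)=\sum(-1)^{|a_i|}a_i\otimes(\hat gD-d\hat g)(b_i\otimes v).\qedhere
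\]
\end{proof}

Taking $g(x)=1\otimes x$ gives a retraction $c:\M\to\Lambda V$, with
$c(w)=w(1)$ for $w\in W$. We now perturb $c$ to first order. This uses the
usual correspondence between derivations and maps into square zero
extensions; see \cite{BL} for its role in the study of mapping spaces.

\begin{lemma}
Let $a\in A$ be a homogeneous cocycle and $\theta$ a homogeneous derivation of
$\Lambda V$ with $d\theta=(-1)^{|\theta|}\theta d$. Put $\ell=|a|+|\theta|$.
There is a linear map $\theta_a:\M\to\Lambda V$ of degree $\ell$ such that
$\theta_a(w)=\theta(w(a))$ for $w\in W$, and
\[
\theta_a(xx')=\theta_a(x)c(x')+(-1)^{\ell|x|}c(x)\theta_a(x'),\qquad
d\theta_a=(-1)^\ell\theta_aD .
\]
\end{lemma}

\begin{proof}
Let $C=\Lambda V\oplus\varepsilon\Lambda V$, where $|\varepsilon|=-\ell$ and
$\varepsilon^2=d\varepsilon=0$. Since $a\otimes\varepsilon$ is a cocycle of
square zero and of degree $-|\theta|$, the formula
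$g(x)=1\otimes x+a\otimes\varepsilon\theta(x)$ defines a cdga morphism
$\Lambda V\to A\otimes C$. Apply Lemma~1 and write
$\hat g=c+\varepsilon\theta_a$.
\end{proof}

\subsection*{The bigraded model}

Suppose that $\Map(X,Y)$ is formal. Since $\M$ is a Sullivan algebra, there is
a cdga morphism $\psi:\M\to(H(\M),0)$ inducing the identity in cohomology. Then
\[
\rho=H(c)\circ\psi|_{\Lambda V}:(\Lambda V,d)\longrightarrow(H^*(Y),0)
\]
also induces the identity, so $Y$ is formal. This is the usual argument for
retracts.

We may therefore take for $\Lambda V$ the bigraded model of Halperin and
Stasheff \cite{HS}. It has a second grading $V=\bigoplus_{p\geq0}V_p$, extended
multiplicatively, with these properties: $d$ lowers $p$ by one, the cohomology
is concentrated in $p=0$, and $V_0\cong H^+(Y)/H^+(Y)^2$. In particular $V_0$ is
finite dimensional, and each cocycle is the sum of an element of $\Lambda V_0$
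and a coboundary. As coboundaries are decomposable,
\begin{equation}\label{lin}
\text{the linear part of every cocycle of $\Lambda V$ lies in $V_0$.}
\end{equation}
Put
\[
V_+=\bigoplus_{p>0}V_p,\qquad G=(\ker\partial)\otimes V_0\subset W .
\]
By \eqref{D}, $G$ is a finite dimensional space of cocycles. Since $\varphi$
represents $\mathrm{ev}$, an element $b\otimes v\in G$ represents
$\pm\,\mathrm{ev}^*[v]/[b]$. Moreover $V_0$ generates $H^*(Y)$ and
$\mathrm{ev}^*$ is multiplicative. So Theorem~2 says exactly that \emph{the
classes of $G$ generate the algebra $H(\M)$}, and we use and prove it in this
form.

\section{Proof of Theorem 1}

If $Y$ is rationally a product of odd spheres, then $d=0$ on $V$. By \eqref{D},
$D$ is linear, so $\M$ is quasi-isomorphic to $(\Lambda H(W,D),0)$ and is
formal.

Conversely, let $\Map(X,Y)$ be formal. It is enough to show that $V_+=0$. For
then $d=0$ and $\Lambda V=H^*(Y)$ is finite dimensional, so it is an exterior
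algebra on finitely many odd generators.

\medskip\noindent\emph{Step 1: $V_+$ is finite dimensional.}
The idea of this step is F\'elix's. Let $z_1,\dots,z_k$ be a homogeneous basis
of $G^{\mathrm{even}}$, and form the Sullivan algebra
\[
\mathcal N=\M\otimes\Lambda(u_1,\dots,u_k),\qquad Du_i=z_i .
\]
By Theorem~2, $H(\M)$ is a finitely generated module over $\Q[z_1,\dots,z_k]$.
The map $\psi\otimes1$ is a quasi-isomorphism from $\mathcal N$ to the Koszul
complex of this module. The homology of that complex is finitely generated and
is annihilated by each $z_i$. So $H(\mathcal N)$ is finite dimensional.

Since $H^n(A)\neq0$, there are a cocycle $a\in A^n$ and an element
$b\in B^{-n}$ with $\partial b=0$ and $b(a)=1$. Let $U$ be $V/V_0$ with degrees
lowered by $n$, and write $v\mapsto\bar v$ for the projection. As $a^2=0$, the
algebra map
\[
g:\Lambda V\to A\otimes(\Lambda U,0),\qquad g(v)=a\otimes\bar v,
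\]
kills decomposables, and so it is a cdga morphism. The morphism
$\hat g:\M\to(\Lambda U,0)$ of Lemma~1 vanishes on $G$, hence extends to
$\mathcal N$ by $u_i\mapsto0$. It sends $b\otimes v$ to $\bar v$, and
$D(b\otimes v)$ is decomposable by \eqref{D}. By (M), $U$ is finite
dimensional.

\medskip\noindent\emph{Step 2: $V_+=0$.}
We adapt the classical proof that a module with a finite free resolution over
an Artinian local ring is free, in which one multiplies a last generator by a
socle element.

Suppose that $V_+\neq0$. By Step~1 there is a largest $p>0$ with $V_p\neq0$.
Choose a bihomogeneous basis of $V$ and a basis element $y\in V_p$. Since
$dV\subset\Lambda V_{<p}$, the derivation $\theta=\partial/\partial y$
satisfies the hypothesis of Lemma~2. Put $\tau=\theta_{a_1}$.

As $\theta(V_0)=0$, the map $\tau$ vanishes on $G$, hence on the subalgebra
generated by $G$. By Theorem~2 each cocycle of $\M$ differs from an element of
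this subalgebra by a coboundary. Therefore
\begin{equation}\label{van}
\rho\tau(z)=0\quad\text{for every cocycle }z\in\M .
\end{equation}

We construct a cocycle that violates \eqref{van}. The ideal $J=\ker\rho$ is
acyclic, because $\rho$ is a surjective quasi-isomorphism. By \eqref{s}, the
spaces $J\cdot s(V^{\leq q})$ are subcomplexes of $\M$, and their successive
quotients are sums of shifted copies of $J$. So $J\cdot sV$ is acyclic.

Let $\mu\in\Lambda V$ be a cocycle representing a nonzero class of top degree
in $H^*(Y)$. Then $\mu\cdot\Lambda^+V\subset J$, and \eqref{s} shows that the
cocycle $D(\mu\,sy)$ lies in $J\cdot sV$. It thus equals $D\omega$ for some
$\omega\in J\cdot sV$, and
\[
z=\mu\,sy-\omega
\]
is a cocycle. Since $b_0(a_1)=0$ and $b_1(a_1)=1$, Lemma~2 gives
$\tau(x\,sv)=\pm x\,\theta(v)$ for homogeneous $x\in\Lambda V$ and $v\in V$.
Hence $\tau(\mu\,sy)=\pm\mu$ and $\tau(\omega)\in J$. It follows that
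$\rho\tau(z)=\pm[\mu]\neq0$, contrary to \eqref{van}. \qed

\section{Proof of Theorem 2}

Let $E$ be the Euler derivation of $\Lambda V$, defined by $E(v)=(p+|v|)\,v$ for
homogeneous $v\in V_p$. It is injective on $V$. It commutes with $d$, because
$d$ preserves the sum of the two degrees.

Let $z\in\M$ be a cocycle of positive degree. Write its linear part as
$w_0+w_+$, with $w_0\in B\otimes V_0$ and $w_+\in B\otimes V_+$. By \eqref{D},
the vanishing of the linear part of $Dz$ gives $w_0\in G$.

For each homogeneous cocycle $a\in A$, Lemma~2 gives a cocycle
$E_a(z)\in\Lambda V$. The map $E_a$ preserves word length, since both $c$ and
$E_a$ send $W$ into $V$. The linear part of $E_a(z)$ is therefore
\[
E(w_0(a))+E(w_+(a))\in V_0\oplus V_+ ,
\]
and \eqref{lin} forces $w_+(a)=0$. Thus the linear map $w_+:A\to V_+$ vanishes
on $\ker d$, so it factors through $d$. In other words
$w_+=(\partial\otimes1)w'$ for some $w'\in W$.

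By \eqref{D}, the cocycle $z'=z-w_0-Dw'$ is decomposable. As $\psi$ is
multiplicative and induces the identity,
\[
[z]-[w_0]=\psi(z')\in H^+(\M)\cdot H^+(\M).
\]
By induction on the degree, the classes of $G$ generate $H(\M)$. \qed

\end{document}
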